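# Counting Leaves in Graph Generated Union-closed Families

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\mathcal F$ consist of all unions of edges of a non-empty finite graph, the empty union included. Theorem (Knill): some edge is a subset of at most half of the members of $\mathcal F$. We prove this with one extremal choice and two injections. The choice is a pair of neighbors $(a,c)$ for which $a$ is most often a leaf attached to $c$. No correlation inequality, induction or numerical estimate is needed. We also give a short elementary proof of Knill's stronger local theorem, in which the edge is prescribed and the generators disjoint from it may have any size.

## 1 Preliminaries

Every set in this paper is finite. Let $\mathcal E$ be a family of non-empty sets, called *generators*. The family *generated* by $\mathcal E$ is

$$\mathcal F=\mathcal F(\mathcal E)=\Big\{\bigcup\mathcal E' \;\Big|\; \mathcal E'\subseteq\mathcal E\Big\}.$$

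It contains $\emptyset$ and is closed under unions. Conversely, a union-closed family containing $\emptyset$ is generated by its non-empty join-irreducible members. We allow redundant generators, but $\mathcal E$ may always be taken to be this family of join-irreducibles.

For any set $X$, let $\pi(X)\in\mathcal F$ be the union of the generators included in $X$. Write

$$\mathcal F_{\supseteq U}=\{S\in\mathcal F\mid U\subseteq S\},\qquad \mathcal F_{\bar a}=\{S\in\mathcal F\mid a\notin S\},\qquad \mathcal F_{a\bar b}=\{S\in\mathcal F\mid a\in S,\ b\notin S\}.$$

If $U=\{a,b\}$, these three families partition $\mathcal F$. The *density* of $U$ is $|\mathcal F_{\supseteq U}|/|\mathcal F|$. A subfamily $\Omega\subseteq\mathcal F$ is a *filter* of $\mathcal F$ if $S\in\Omega$ and $S\subseteq T\in\mathcal F$ imply $T\in\Omega$.

Distinct elements $x,y$ are *neighbors* if $\{x,y\}\in\mathcal E$, and $N(x)$ is the set of neighbors of $x$. In particular, $x\notin N(x)$. The *degree* of a two-element generator is the number of other two-element generators that meet it:

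$$d(\{x,y\})=|N(x)|+|N(y)|-2.$$

When all generators have one or two elements, we call $\mathcal E$ a *graph* and its members *edges*.

## 2 Union-closed families and Knill's theorem

Frankl's union-closed sets conjecture says that if a union-closed family has a non-empty member, then some element lies in at least half of its members. Gilmer [5] proved this with a smaller positive constant in place of one half. The conjecture is equivalent to a positive answer to the following question (see [6]).

**Problem 2.1** *If $\mathcal E\neq\emptyset$, must some generator have density at most $\frac12$ in $\mathcal F(\mathcal E)$?*

Knill [6] answered the question for graphs. His proof minimizes an auxiliary average over extensions of $\mathcal F$, reduces this minimization to filters of a Boolean lattice, and applies Kleitman's lemma at an edge of minimum degree. The statement was later conjectured by El-Zahar [4] and proved again by Llano, Montellano-Ballesteros, Rivera-Campo and Strausz [7]. I have not had access to the text of [7], so the comparisons of method below are with [6]. Bruhn, Charbit, Schaudt and Telle [1] use Knill's theorem to settle the subcubic case of their graph formulation of the conjecture.

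A short derivation of the theorem is offered in the survey of Bruhn and Schaudt [2, Section 3.2 of the arXiv version]. It asserts that the lattice of induced edge sets of a graph, which is isomorphic to $\mathcal F$, is lower semimodular. It then applies Reinhold's theorem [8] that such lattices satisfy the conjecture. Lower semimodularity means that $X$ covers $X\wedge Y$ whenever $X\vee Y$ covers $Y$, and this can fail.

**Example 2.2** Let $\mathcal E$ be the pentagon with vertices $1,\dots,5$ in cyclic order. Take $X=\{2,3,4\}$ and $Y=\{1,2,4,5\}$. Both belong to $\mathcal F$, and $X\vee Y=\{1,\dots,5\}$ covers $Y$. However,

$$X\wedge Y=\pi(\{2,4\})=\emptyset\subsetneq\{2,3\}\subsetneq X.$$

Thus that derivation applies only to a restricted class of graphs. The simple graphs in this class have been characterized by Dorang and McCullough [3]. The pentagon already appears in [6] as an obstruction to matching arguments.

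The proof below shares with [6] the idea of sorting the members of $\mathcal F$ by their intersection with an edge and deleting an end of that edge. The simplification comes from choosing the edge by counting leaves rather than by its degree. None of the results cited in this section is used.

## 3 Leaves in graph generated families of sets

We begin with the main theorem of [6].

**Theorem 3.1** (Knill [6, Theorem 3.1]) *If $\mathcal E$ is a non-empty graph, then some edge has density at most $\frac12$ in $\mathcal F(\mathcal E)$.*

The following definition, observation and lemma apply to an arbitrary family $\mathcal E$.

**Definition.** Let $S\in\mathcal F$. An element $x\in S$ is a *leaf of $S$ at $a$* if $N(x)\cap S=\{a\}$. Let $\mathcal L(x,a)$ be the family of those $S\in\mathcal F$ in which $x$ is a leaf at $a$. For neighbors $a,b$, let

$$\mathcal A(a,b)=\{S\in\mathcal F_{\supseteq\{a,b\}}\mid S\text{ has a leaf at }a\text{ other than }b\}.$$

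Taking unions with two-element generators gives:

**Observation 3.2** *If $x\in S\in\mathcal F$ and $Z\subseteq N(x)$, then $S\cup Z\in\mathcal F$.*

**Lemma 3.3** *Let $a,b$ be neighbors and $U=\{a,b\}$. Suppose that every generator containing $a$ has at most two elements.*

(i) *If $S\in\mathcal F_{\supseteq U}\setminus\mathcal A(a,b)$, then $S=\pi(S\setminus\{a\})\cup U$.*

(ii) *If $|\mathcal A(a,b)|\le|\mathcal F_{a\bar b}|$, then $U$ has density at most $\frac12$.*

**Proof.** Let $x\in S\setminus U$, and take a generator $V$ with $x\in V\subseteq S$. Either $V\subseteq S\setminus\{a\}$ or $V=\{x,a\}$. In the second case $x$ has a neighbor $y\in S\setminus\{a\}$, because it is not a leaf at $a$. In both cases $x\in\pi(S\setminus\{a\})$, which proves (i).

By (i), the map $S\mapsto\pi(S\setminus\{a\})$ is an injection of $\mathcal F_{\supseteq U}\setminus\mathcal A(a,b)$ into $\mathcal F_{\bar a}$. Under the hypothesis of (ii), it follows that

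$$|\mathcal F_{\supseteq U}|\le|\mathcal F_{\bar a}|+|\mathcal F_{a\bar b}|=|\mathcal F|-|\mathcal F_{\supseteq U}|.\qquad ∎$$

**Proof of Theorem 3.1.** If every edge is a singleton, then $\mathcal F$ is a power set and any edge will do. Otherwise, choose an ordered pair of neighbors $(a,c)$ for which $m=|\mathcal L(a,c)|$ is as large as possible. If $c$ is the only neighbor of $a$, then $\mathcal A(a,c)=\emptyset$ and Lemma 3.3(ii) applies to $\{a,c\}$.

So let $b\ne c$ be another neighbor of $a$, and put $P=N(a)\setminus\{b\}$. By the choice of $(a,c)$,

$$|\mathcal A(a,b)|\le\sum_{x\in P}|\mathcal L(x,a)|\le m|P|.$$

For $S\in\mathcal L(a,c)$ and $z\in P$ (possibly $z=c$), put $T=S\cup\{z\}$. Then $T\in\mathcal F$ by Observation 3.2. Since $a\in T$ and $T\cap N(a)=\{c,z\}$, we have $T\in\mathcal F_{a\bar b}$. Moreover, $T\cap N(a)$ determines $z$, and $S=(T\setminus N(a))\cup\{c\}$. Thus $(S,z)\mapsto T$ is an injection, and

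$$m|P|\le|\mathcal F_{a\bar b}|.$$

By Lemma 3.3(ii), the edge $\{a,b\}$ has density at most $\frac12$. ∎

**Example 3.4** The pentagon generates $17$ sets, which we write as strings of digits. By symmetry we may take $(a,c)=(2,1)$ and $b=3$. Seven members include the edge $23$. Five of them are handled by the first injection:

$$23\mapsto\emptyset,\qquad 234\mapsto34,\qquad 2345\mapsto345,\qquad 1235\mapsto15,\qquad 12345\mapsto1345.$$

The other two, $123$ and $1234$, lie in $\mathcal L(1,2)$. They are outnumbered by $\mathcal L(2,1)=\{12,\,125,\,1245\}$, whose members contain $2$ but not $3$.

The theorem has a dual form, also stated in [6].

**Corollary 3.5** *Let $\mathcal C$ be a non-empty family of non-empty sets in which no element lies in more than two members. Then some element lies in at least half of the members of $\mathcal F(\mathcal C)$.*

**Proof.** The sets $e_x=\{C\in\mathcal C\mid x\in C\}$, for $x\in\bigcup\mathcal C$, form a graph $\mathcal E$ with vertex set $\mathcal C$. For $W\subseteq\mathcal C$, the set $\varphi(W)=\bigcup(\mathcal C\setminus W)$ contains $x$ exactly when $e_x\not\subseteq W$. Hence $\varphi(W)=\varphi(W')$ if and only if $W$ and $W'$ include the same edges, that is, $\pi(W)=\pi(W')$. So $\varphi$ restricts to a bijection from $\mathcal F(\mathcal E)$ to $\mathcal F(\mathcal C)$. Now take $x$ such that $e_x$ has density at most $\frac12$. ∎

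We turn to the local version of the theorem. Here the edge is given in advance, and a degree condition has to replace the extremal choice. Knill obtains products like the one in the next lemma from Kleitman's lemma, after his reduction to Boolean filters. We count directly in $\mathcal F$, which makes both steps unnecessary.

**Lemma 3.6** *Let $a,b$ be neighbors, and let $N(a)\setminus\{b\}$ consist of the $p$ elements $x_1,\dots,x_p$. Suppose that each $x_i$ has at least $q$ neighbors other than $a$. Then every filter $\Omega$ of $\mathcal F$ with $\Omega\subseteq\mathcal F_{\supseteq\{a,b\}}$ satisfies*

$$|\Omega\setminus\mathcal A(a,b)|\ge(1-2^{-q})^p\,|\Omega|.$$

**Proof.** Put $\Omega_0=\Omega$ and $\Omega_i=\Omega_{i-1}\setminus\mathcal L(x_i,a)$, so that $\Omega_p=\Omega\setminus\mathcal A(a,b)$.

Let $S\in\Omega_{i-1}\setminus\Omega_i$ and $Z\subseteq N(x_i)\setminus\{a\}$. Then $S\cup Z\in\Omega$ by Observation 3.2. No $x_j$ with $j<i$ is a leaf of $S\cup Z$ at $a$: if $x_j\in S$, it already has a second neighbor in $S$, and if $x_j\in Z$, it has the neighbor $x_i\in S$. Hence $S\cup Z\in\Omega_{i-1}$.

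Since $S$ is disjoint from $N(x_i)\setminus\{a\}$, the set $S\cup Z$ determines both $S$ and $Z$. Therefore $2^q|\Omega_{i-1}\setminus\Omega_i|\le|\Omega_{i-1}|$, that is, $|\Omega_i|\ge(1-2^{-q})|\Omega_{i-1}|$. Apply this for $i=1,\dots,p$. ∎

The next inequality is verified by computation in [6]. The proof by a random matrix is folklore.

**Lemma 3.7** *For all integers $p,q\ge1$, $\;(1-2^{-q})^p+(1-2^{-p})^q\ge1$.*

**Proof.** Fill a $p\times q$ matrix with independent fair bits. The first term is the probability that no row consists of zeros. The second is the probability that no column consists of ones. Every row meets every column, so at least one of these events always occurs. ∎

**Theorem 3.8** (Knill [6, Theorem 3.31]) *Let $\mathcal E$ be any family of non-empty sets, and let $U=\{a,b\}$ be a two-element generator. Suppose that*

(i) *every generator meeting $U$ has at most two elements,*

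(ii) *$d(V)\ge d(U)$ for every two-element generator $V$ meeting $U$.*

*Then $U$ has density at most $\frac12$ in $\mathcal F(\mathcal E)$.*

In [6], degrees may be measured in any simple graph $\mathcal G'\subseteq\mathcal E$ that contains all two-element generators meeting $U$. That hypothesis implies (ii): adding the remaining two-element generators to $\mathcal G'$ preserves the degree of $U$ and lowers no other degree.

**Proof.** Let $p=|N(a)|-1$ and $q=|N(b)|-1$. If $p=0$, then $\mathcal A(a,b)=\emptyset$ and Lemma 3.3(ii) applies. By symmetry we may assume $p,q\ge1$. By (ii), each neighbor of $a$ has at least $q$ neighbors other than $a$, and each neighbor of $b$ has at least $p$ neighbors other than $b$.

Let $\Omega$ consist of the members of $\mathcal F_{\supseteq U}$ that contain a neighbor of $a$ other than $b$. This is a filter of $\mathcal F$, and it includes $\mathcal A(a,b)$. Apply Lemma 3.6 to $(a,b)$ and to $(b,a)$, and add. Lemma 3.7 gives

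$$|\Omega\setminus\mathcal A(a,b)|+|\Omega\setminus\mathcal A(b,a)|\ge|\Omega|,$$

so $|\mathcal A(a,b)|\le|\Omega\setminus\mathcal A(b,a)|$.

Let $S\in\Omega\setminus\mathcal A(b,a)$. By Lemma 3.3(i), with $a$ and $b$ exchanged, $\pi(S\setminus\{b\})$ includes $S\setminus U$. It also contains $a$, by the definition of $\Omega$. Thus $S\setminus\{b\}\in\mathcal F_{a\bar b}$. Deleting $b$ is injective on $\Omega$, so $|\mathcal A(a,b)|\le|\mathcal F_{a\bar b}|$, and Lemma 3.3(ii) completes the proof. ∎

Knill's density bound also holds in the *extensions* $\mathcal F'=\{S\cup H\mid S\in\mathcal F,\ H\in\mathcal H\}$, where $\mathcal H$ is a non-empty union-closed family of sets disjoint from $U$. The proof above covers these as well. Replace $\mathcal F$ by $\mathcal F'$, and let $\pi(X)$ be the union of all members of $\mathcal E\cup\mathcal H$ included in $X$. Each $S\in\mathcal F'$ includes a member of $\mathcal H$, and that member avoids $U$, so $\pi(S\setminus\{a\})$ and $\pi(S\setminus\{b\})$ belong to $\mathcal F'$. In the proof of Lemma 3.3 take $V\in\mathcal E\cup\mathcal H$. Every other step is unchanged.
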